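# Depth without Loss of Reach: Contracting with Consumers Who Learn about Themselves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does consumers' ability to discover their own biases restrain the firms that exploit them? We study Bayesian consumers who underestimate their dynamic inconsistency and can learn about themselves, at a cost, after seeing a firm's contracts. No consumer can lose more than her cost of becoming sophisticated. Suppose, however, that consumers are slightly uncertain about their tastes and that attention is cheap relative to this uncertainty. We show that a monopolist then earns almost as much as if it observed every consumer's attention cost and belief. A single menu achieves this for every distribution of types, and nobody who faces it learns anything about her bias. The trade-off between the depth and reach of exploitation disappears, and sophistication-promoting policies no longer backfire. Limiting the number of contracts restores the trade-off.

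## 1 Introduction

Firms profit from consumers who mispredict their own behavior (DellaVigna and Malmendier 2004; Eliaz and Spiegler 2006; Heidhues and Kőszegi 2010). One might expect such profits to limit themselves, since a more expensive mistake is more worth discovering. Balzer and Young (2026), henceforth BY, make this argument precise. Their consumers become sophisticated when the loss $x$ from staying naive exceeds a private cognitive cost $\kappa\sim F$. A monopolist that earns excess profit $R(x)$ from each naive consumer therefore obtains

$$\Pi^{DR}\equiv\max_x\,[1-F(x)]\,R(x).\tag{1}$$

This trade-off between the *depth* $x$ and the *reach* $1-F(x)$ of exploitation protects even consumers who never invest in cognition. It also explains why policies that make sophistication easier can harm consumers.

The argument leaves two questions open. First, as BY acknowledge, their consumer responds to the true cost of a mistake that she does not know she is making. Would a consumer with coherent beliefs behave this way? Second, the protection in (1) arises because all naive consumers sign the same contract. Does it survive when consumers choose what to learn and the firm can offer any menu?

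In this paper, we answer yes to the first question and no to the second. Our consumers are Bayesian and rationally inattentive. Each assigns probability $q<1$ to the truth that she will give in to temptation, and pays $\lambda$ per unit of information. Both numbers are private. She is also uncertain which variety of the product will suit her. This second uncertainty can be very small, and it creates no inefficiency, since a contract can leave the variety open. Yet it allows the firm to identify each consumer almost for free.

To illustrate, consider a gym whose plans promise a rebate for frequent attendance. Some plans offer a large rebate tied to a narrow time slot, and others a smaller rebate that is valid at most hours. A consumer who finds thinking cheap works out her schedule and takes a narrow plan. One who finds it expensive takes a broad plan. Neither attends often, so no rebate is paid. But the choice of plan reveals how cheaply each could have discovered this. The gym attaches to each plan the highest fee that leaves the discovery not worth making.

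Section 3 presents the model, and Section 4 contains the main results. We first show that no menu can make a consumer lose more than

$$\kappa\equiv\lambda\log(1/q).$$

We then derive BY's investment rule. Offered one exploitative contract, a consumer who is nearly fully naive avoids it exactly when its true depth exceeds $\kappa$. Our main result, Theorem 1, constructs a menu that takes each consumer almost to her own ceiling $\kappa$, or to the profit-maximizing depth $\bar x$ if that is lower. It applies to every degree of naiveté and has explicit error bounds. Theorem 2 shows that, in the same limit that delivers BY's rule, maximal excess profit converges to

$$\Pi^{F}\equiv\int R(\min\{\kappa,\bar x\})\,dF(\kappa),\tag{2}$$

and the reach of exploitation converges to one. Consumers lose as much as they would if the firm ignored their ability to learn.

Section 5 turns to policy. In this limit, neither lower cognitive costs nor ex-post protection can backfire, and competitive contracts are better for consumers than monopoly. A limit on the number of contracts, which would not bind in BY's model, restores the discipline in (1).

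## 2 Related Literature

We draw on two literatures: contracting with naive consumers and contracting with endogenous information. In the first, our market is that of Eliaz and Spiegler (2006), who screen exogenous beliefs by promising payoffs in events that never occur. We use the same device to screen attention costs. The reduction of the market to the function $R$ is due to BY, and Lemma 1 adapts it. Heidhues and Kőszegi (2017) study firms with outside information about naiveté, whereas our firm has none.

In the second, we use the attention cost of Sims (2003) and the optimality conditions of Matějka and McKay (2015) and Caplin, Dean, and Leahy (2019). Contracts that deter learning go back to Crémer and Khalil (1992), and an exponential condition like the one behind Proposition 1 appears in Yang (2020). The closest technical antecedents are Mensch (2022), who characterizes the mechanisms available against a buyer with a known attention cost, and Müller-Itten, Armenter, and Stangebye (2023). The latter show that agents with a common attention cost and different priors self-select their "ignorance equivalents" without learning. The part of our menu that separates beliefs builds on their idea. Our contribution is to separate attention costs at the same time, against all deviations in learning, at almost no cost in true profit.

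Privately known information costs usually impose rents or distortions, as in Yoder (2022). Salop (1977) shows that a monopolist can use noise to sort consumers by search cost, and Ambuehl, Ockenfels, and Stewart (2025) show how payments select on attention costs. Lahr, Niemeyer, and Pycia (2026) explain large menus by private information about valuations. Our conclusion resembles the full extraction of Crémer and McLean (1988), but it requires no correlation across consumers.

## 3 The Model

**Model Overview:** A monopolist offers a menu of contracts to a unit mass of consumers. Each consumer sees the menu, acquires information about herself, and selects a contract. She later learns her taste at no cost and selects an outcome from that contract.

**Outcomes and Preferences:** An outcome $y=(\alpha,t,p)$ consists of a lottery $\alpha$ over consumption $z\in[0,1]$, a variety $t$, and a price $p$. Varieties lie on a circle of circumference one, with distance $d\le 1/2$. A consumer's ideal variety $s$ is uniform on the circle. Her long-run and temptation utilities are

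$$U(y,s)=u(\alpha)-\gamma d(s,t)-p,\qquad V(y,s)=v(\alpha)-\gamma d(s,t)-p,$$

and profit is $p-c(\alpha)$. Here $\gamma\geq0$ measures the importance of variety. The functions $u,v,c$ are continuous, vanish at zero, and extend to lotteries by taking expectations. BY's market is the case of a single variety.

Like BY, we assume that $u-c$ and $v-c$ have unique maximizers $z_u^*$ and $z_v^*$. Let $W^*=\max(u-c)\ge0$, $D=u-v$, and $D^{\max}=\max D$. Define

$$x_0=D^{\max}-D(z_u^*),\qquad \bar x=D^{\max}-D(z_v^*),\qquad x_{\max}=D^{\max}-\min D.$$

We assume $\bar x>0$, so that exploitation is profitable. For $x\le x_{\max}$, let

$$L(x)=\min_\alpha\{W^*-(u-c)(\alpha):D^{\max}-D(\alpha)\ge x\},\qquad R(x)=x-L(x).$$

Thus $L$ is the allocative cost of exploitation, and it is zero for $x\le x_0$. We write $\bar R(x)=R(\min\{x,\bar x\})$.

**Contracts and Menus:** A contract $\sigma$ is a nonempty compact set of outcomes with a measurable rule for breaking ties. Three functions of $s$ summarize it:

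- The *bait* $h_\sigma(s)$ is the long-run utility of the outcome selected under $U$.
- The *depth* $x_\sigma(s)$ is minus the long-run utility of the outcome selected under $V$.
- The *excess profit* $\rho_\sigma(s)$ is the profit from the latter outcome, less $W^*$.

The outside option has $h=x=0$ and $\rho=-W^*$. The *commitment contract* $\sigma^S$ offers $z_u^*$ in any variety at price $u(z_u^*)$, so it has $h=x=\rho=0$. A menu is a family of contracts, indexed by a standard Borel space, that includes the outside option and on which $h,x,\rho$ are bounded and jointly measurable.

**Lemma 1.**

*(a) $L$ is nondecreasing. $R$ is continuous, concave, and uniquely maximized at $\bar x$.*

*(b) For every contract, $h$ is $\gamma$-Lipschitz, $0\le h+x\le x_{\max}$, and $\rho\le x-L(x+h)$.*

*(c) Let $x\ge0$ and $x+\delta\le x_{\max}$. Every $\gamma$-Lipschitz function $h$ with values in $[0,\delta)$ is the bait of a contract with constant depth $x$ and constant excess profit $x-L(x+\delta)$.*

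**Beliefs:** A consumer's state is $\omega=(b,s)$. She selects outcomes under $U$ if $b=C$ (consistent) and under $V$ if $b=T$ (tempted). Her payoff from $\sigma$ is therefore

$$g_\sigma(C,s)=h_\sigma(s),\qquad g_\sigma(T,s)=-x_\sigma(s).$$

Every consumer is in fact tempted, and the monopolist knows this. The consumer believes that $b=T$ with probability $q\in(0,1)$, independently of $s$. As in Eliaz and Spiegler (2006), this is a difference in priors, so she infers nothing from the menu itself. We write $\mathbb E_q$ for her expectation, and $\mathbb E$ and $\Pr$ for true expectations and probabilities.

**Cognition:** A strategy specifies a distribution $P(\cdot\mid\omega)$ over the menu in each state. Let $\mu=\mathbb E_qP(\cdot\mid\omega)$ be its marginal. Net utility in state $\omega$ is

$$N(\omega)=\int g_\sigma(\omega)\,P(d\sigma\mid\omega)-\lambda\,\mathrm{KL}\big(P(\cdot\mid\omega)\,\|\,\mu\big),$$

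where $\lambda>0$ and KL is relative entropy. The consumer maximizes $\mathbb E_qN$. This is expected utility less $\lambda$ times the mutual information between her state and her choice. Her *loss* is $-\int N(T,s)\,ds$, which is her true expected depth plus the cognitive cost incurred in the true state.

Types $(\lambda,q)$ are private and independent of $s$. The monopolist chooses a menu and a measurable assignment of optimal strategies to types. Ties are thus resolved in its favor, although Theorem 1 does not rely on this.

## 4 Equilibrium Analysis

We first bound what the monopolist could earn if it observed types. We then recover the depth–reach trade-off in restricted environments. Finally, we show that an unrestricted monopolist essentially attains the bound.

### 4.1 The Ceiling on Exploitation

A consumer who learns $b$ perfectly incurs the cost $\kappa=\lambda\log(1/q)$ in the true state. We call $\kappa$ her *cost of sophistication*.

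**Proposition 1.** *For every menu, type, and optimal strategy,*

$$\Pr(x>\kappa+\eta)\le e^{-\eta/\lambda}\qquad\text{for all }\eta>0.$$

*The consumer's loss is at most $\kappa$. The expected excess profit earned from her is at most $\min\{\kappa,\ \bar R(\kappa)+\gamma/2\}$.*

The consumer does not need to know her true loss for this ceiling to hold. She sees what each contract would cost her if she were tempted, and a large enough cost makes that possibility worth investigating.

### 4.2 A Foundation for the Depth–Reach Trade-Off

BY's consumers are fully naive unless they invest. To compare the models, we let beliefs approach full naiveté while holding each consumer's cost of sophistication fixed.

Take a population of types $(\lambda_1,q_1)$ with $\lambda_1\le\Lambda$. Suppose that $\kappa$ has a continuous distribution $F$ with support $[0,\bar\kappa]$. In *economy $n$*, a consumer's type is $(\lambda_1/n,\,q_1^n)$, so her $\kappa$ does not depend on $n$. The taste parameter satisfies

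$$\gamma_n\to0,\qquad n\gamma_n\to\infty.$$

Variety thus becomes irrelevant to payoffs, but more slowly than attention becomes cheap. The maximum in (1) is taken over $[0,x_{\max}]$.

**Proposition 2.**

*(a) Fix $x\in(0,x_{\max})$. In economy $n$, let the firm offer $\sigma^S$ and the contract of Lemma 1(c) with depth $x$, constant bait $n^{-1/2}$, and $\delta=2n^{-1/2}$. A consumer with $\kappa>x$ selects the latter with probability one for large $n$. A consumer with $\kappa<x$ selects it with vanishing probability, and her loss converges to $\kappa$. Excess profit converges to $[1-F(x)]R(x)$.*

*(b) Suppose instead that there is a single variety and that consumers share the same $q_1$. Let $\kappa^m$ maximize $\kappa[1-F(\kappa)]$, with value $M$. Along any sequence of menus, average depth is at most $M+o(1)$. If $R$ is linear on $[0,\kappa^m]$, the supremum of excess profit over all menus converges to $\Pi^{DR}$.*

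Part (a) derives BY's investment rule and their welfare accounting from Bayesian behavior. Part (b) shows that flexible learning alone does not remove their trade-off. With one variety and a common prior, no menu extracts more on average than the best single depth. The linearity condition holds in BY's Examples 1 and 2, and whenever $\kappa^m\le x_0$.

### 4.3 Depth without Loss of Reach

We now return to the general model. The next result involves no limit and places no restriction on beliefs.

**Theorem 1.** *Fix $0<\underline\lambda\le\bar\lambda$, $\varepsilon\in(0,1/2]$, and $\delta$ such that*

$$\frac{15\,\bar\lambda^2}{\varepsilon\,\underline\lambda}\le\delta\le\min\{\gamma,\bar x\}.\tag{3}$$

*There is one menu with the following properties for every $\lambda\in[\underline\lambda,\bar\lambda]$, every $q\in(0,1)$, and every optimal strategy.*

*(a) With probability one, the consumer signs a contract of depth $x(\lambda,q)$, where*

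$$\min\{\kappa-3\varepsilon\lambda,\ \bar x-\delta\}\le x(\lambda,q)\le\min\{\kappa,\ \bar x-\delta\}.$$

*(b) Her posterior probability of being tempted remains $q$, and her loss is $x(\lambda,q)$.*

*(c) The excess profit earned from her is at least $\bar R(\kappa)-\delta$. If $\kappa+\delta\le x_0$, it is at least $\kappa-3\varepsilon\lambda$.*

*Every type, including those with $\lambda\notin[\underline\lambda,\bar\lambda]$, has an optimal strategy and yields excess profit of at least $-\delta$.*

Compare part (c) with Proposition 1. In every market, observing a consumer's type is worth at most $\delta+\gamma/2$ to the firm. When exploitation requires no allocative distortion, it is worth at most $3\varepsilon\lambda$, a fraction $3\varepsilon/\log(1/q)$ of the ceiling. For any $\gamma>0$, any $\varepsilon$, and any ratio $\bar\lambda/\underline\lambda$, condition (3) can be met once attention is cheap enough. The menu depends on the population only through the bounds on $\lambda$.

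To understand the construction, give each contract a constant depth $x$ and a tent-shaped bait $a-k\,d(s,t)$, and offer it at every location $t$. A steep tent is valuable only to a consumer who learns her taste precisely. We choose the peak $a$ and slope $k$ so that the net value of the bait touches a target curve $B_x(\lambda)$ at one attention cost and lies below it at all others. The consumer then reveals $\lambda$ whichever depth she selects. The target rises with $x$ like a slightly flattened logarithmic scoring rule. This leads her to select the depth intended for her belief, and it makes learning about her bias strictly unprofitable.

The difficulty is that she could deviate in both ways at once, by learning about her bias and then using contracts meant for other attention costs. The proof rules this out with two curvature bounds that hold uniformly over all slopes and depths. Separating types does require information rents, but they are all promised in the state in which the consumer is consistent.

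The menu is a continuum. Its payoffs are continuous on a compact index set, so by the maximum theorem sufficiently fine finite submenus approximate each type's outcome.

We now apply Theorem 1 to the economies of Section 4.2. A sequence of menus is *asymptotically optimal* if its profit falls short of the supremum by a vanishing amount.

**Theorem 2.** *The supremum of excess profit in economy $n$ converges to $\Pi^F$, and $\Pi^F>\Pi^{DR}$. Along every asymptotically optimal sequence,*

$$\mathbb E\,\big|x-\min\{\kappa,\bar x\}\big|\to0.$$

*Hence the reach of exploitation, $\Pr(x>0)$, converges to one. Average loss is at least $\int\min\{\kappa,\bar x\}\,dF-o(1)$, and an asymptotically optimal sequence of menus from Theorem 1 attains this bound.*

A firm that ignored cognition would impose depth $\bar x$ on everyone. Under BY's rule, each consumer would then lose $\min\{\kappa,\bar x\}$. Theorem 2 says that she loses just as much when the firm takes her cognition fully into account. Consumers with low costs no longer protect those with high costs, and what they would have spent on self-protection is taken through their contracts.

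**Example 1.** Let $u(z)=z$, $v(z)=0$, and $c(z)=z/2$, so that $\bar x=1$ and $R(x)=x/2$ on $[0,1]$. Let $F$ be uniform on $[0,1]$. The limiting outcomes are as follows.

| | Depth | Reach | Excess profit | Average loss |
|---|---|---|---|---|
| Problem (1) | $1/2$ | $1/2$ | $1/8$ | $3/8$ |
| Theorem 2 | $\kappa$ | $1$ | $1/4$ | $1/2$ |

The profit ratio can be arbitrarily large. If $1-F(\kappa)$ approximates $\min\{1,a/\kappa\}$ on $(0,1)$ for some $a\in(0,1)$, then $\Pi^F/\Pi^{DR}$ approximates $1+\log(1/a)$.

## 5 Policy Analysis

We evaluate policy in the limit of Section 4.2. The *limit loss* is the lowest limit of average loss among asymptotically optimal sequences. This parallels BY's selection of the Pareto-dominant equilibrium.

### 5.1 Sophistication-Promoting Policies

An ex-ante policy lowers $\kappa$ in the sense of first-order stochastic dominance. It can do so by making attention cheaper or by making beliefs more accurate. Under an ex-post policy $\tau\in[0,1)$, a tempted consumer is released from her contract with probability $\tau$ and receives $\sigma^S$. Consumers anticipate this protection.

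**Proposition 3.** *The limit loss is $\int\min\{\kappa,(1-\tau)\bar x\}\,dF(\kappa)$. In every market and for every $F$, both ex-ante and ex-post policies therefore weakly benefit consumers.*

BY show that both kinds of policy can backfire under (1), because they can weaken the protection that marginal consumers give to everyone else. With personalized depths, there is no such protection to weaken. The firm fully offsets ex-post protection for consumers with $\kappa<(1-\tau)\bar x$, but it never more than offsets it.

### 5.2 Competition

BY's competitive contracts deliver $z_u^*$ or $z_v^*$ at cost. We take these contracts as the benchmark and do not rederive the competitive equilibrium. Let $x^C=W^*-(u-c)(z_v^*)$.

**Proposition 4.** *Suppose that a menu contains a commitment to $z_u^*$, in any variety, at price $c(z_u^*)$. Suppose also that every contract other than the outside option gives a tempted consumer at least $(u-c)(z_v^*)$. Then each consumer's loss is at most $\min\{\kappa,x^C\}-W^*$. Since $x^C<\bar x$, average loss is at most the limit loss under unregulated monopoly.*

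Competition can harm consumers in BY's model because it removes the monopolist's restraint. Theorem 2 leaves no such restraint to remove.

### 5.3 Limits on the Number of Contracts

Requiring the firm to offer $\sigma^S$ has no effect on Theorem 1, since consumers value that contract like the outside option. Limiting its other offers does have an effect. Define

$$\Pi_m=\max_{x_1,\dots,x_m\in[0,\bar x]}\int\max_j\big\{R(x_j)\mathbf 1\{x_j\le\kappa\}\big\}\,dF(\kappa).$$

**Proposition 5.** *Suppose that the firm may offer at most $m$ contracts besides $\sigma^S$ and the outside option.*

*(a) Excess profit is at most $\Pi_m+o(1)$. Moreover, $\Pi_m<\Pi^F$ and $\Pi_m\le m\Pi^{DR}$.*

*(b) If $m=1$, the supremum of excess profit converges to $\Pi^{DR}$. Suppose also that (1) has a unique solution $x^*<\bar x$. Then, along every asymptotically optimal sequence, each consumer's loss is at most $\min\{\kappa,x^*\}+o(1)$. The regulation lowers the limit loss by at least $\int_{x^*}^{\bar x}[1-F(\kappa)]\,d\kappa>0$.*

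Problem (1) thus describes a market with standardized contracts. Standardization forces the firm to pool consumers who would otherwise reveal how hard they find it to protect themselves. The regulator does not need to know $F$ to impose it.

## 6 Conclusion

The ability to learn about oneself caps each consumer's loss at her own cost of sophistication. Whether it also protects other consumers depends on the firm's ability to separate them. We have shown that a small uncertainty about tastes makes separation almost free, because the firm can pay for it with benefits that consumers only expect to collect.

The analysis assumes that attention costs are proportional to mutual information, that the same cost governs learning about tastes and biases, and that consumers share the same true bias. We have not characterized optimal menus when these assumptions fail or when attention is expensive relative to the taste parameter. Within these limits, the results suggest that contract features with little effect on what consumers ultimately receive can determine how much they are exploited.

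## Appendix A: Contracts and Optimal Attention

**Proof of Lemma 1.** (a) $L$ is nondecreasing because its constraint tightens with $x$. It is convex because lotteries can be mixed, and lower semicontinuous because the set of lotteries is compact. It is therefore continuous on $(-\infty,x_{\max}]$. Every $\alpha$ that is feasible at $x$ satisfies

$$x+(u-c)(\alpha)\le D^{\max}+(v-c)(\alpha)\le D^{\max}+(v-c)(z_v^*).$$

Both inequalities bind exactly when $\alpha$ is degenerate at $z_v^*$ and $x=\bar x$. Hence $\bar x$ uniquely maximizes $R$, and $L(\bar x)=W^*-(u-c)(z_v^*)$. It follows that $R$ is strictly increasing up to $\bar x$, that $x_0\le\bar x$, and that $\bar R$ is concave, nondecreasing, and 1-Lipschitz.

(b) The bait is a maximum of $\gamma$-Lipschitz functions, and $h\ge-x$ by definition. Let $\alpha_u$ and $\alpha_v$ be the lotteries selected under $U$ and $V$. Since $U-V=D$, optimality under $V$ gives $-x-D(\alpha_v)\ge h-D(\alpha_u)$. Thus

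$$h+x\le D^{\max}-D(\alpha_v)\le x_{\max}.$$

Profit is at most $x+(u-c)(\alpha_v)\le x+W^*-L(x+h)$. The claims are immediate for the outside option.

(c) Let $z^\circ$ maximize $D$, and let $\alpha$ attain $L(x+\delta)$. For every variety $t$, include the outcomes $(z^\circ,t,u(z^\circ)-h(t))$ and $(\alpha,t,u(\alpha)+x)$. Since $h$ is $\gamma$-Lipschitz, $t=s$ is optimal within each family. Under $U$, the first family gives $h(s)\ge0$ and the second gives $-x$. Under $V$, the first gives $h(s)-D^{\max}$, while the second gives $-x-D(\alpha)\ge\delta-D^{\max}$, which is strictly greater. The resulting profit is $W^*+x-L(x+\delta)$. ∎

The next lemma is standard for finite problems (Matějka and McKay 2015; Caplin, Dean, and Leahy 2019). We include a proof for our spaces. For a probability measure $\nu$ on the menu, let

$$\Psi_\nu(\omega)=\int e^{g_\sigma(\omega)/\lambda}\,\nu(d\sigma),\qquad P_\nu(d\sigma\mid\omega)=\frac{e^{g_\sigma(\omega)/\lambda}}{\Psi_\nu(\omega)}\,\nu(d\sigma).$$

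**Lemma 2.** *If $\nu$ maximizes $\mathbb E_q\log\Psi_\nu$, then $P_\nu$ is optimal. Conversely, if $P$ is optimal, its marginal $\mu$ is such a maximizer, and $P=P_\mu$ and $N=\lambda\log\Psi_\mu$ almost everywhere. Moreover,*

$$\mathbb E_q\big[e^{g_\sigma/\lambda}/\Psi_\mu\big]\le1\quad\text{for every }\sigma,\text{ with equality for }\mu\text{-almost every }\sigma.\tag{4}$$

**Proof.** For all $P$ and $\nu$,

$$\int g_\sigma(\omega)P(d\sigma\mid\omega)-\lambda\mathrm{KL}\big(P(\cdot\mid\omega)\|\nu\big)=\lambda\log\Psi_\nu(\omega)-\lambda\mathrm{KL}\big(P(\cdot\mid\omega)\|P_\nu(\cdot\mid\omega)\big).$$

Setting $\nu=\mu$ shows that the value of $P$ is at most $\lambda\mathbb E_q\log\Psi_\mu$, with equality only if $P=P_\mu$ almost everywhere. A strategy's own marginal minimizes $\mathbb E_q\mathrm{KL}(P(\cdot\mid\omega)\|\nu)$ over $\nu$. Hence the value of $P_\nu$ is at least $\lambda\mathbb E_q\log\Psi_\nu$. These two bounds give the claims preceding (4).

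Differentiating $\mathbb E_q\log\Psi_\nu$ at $\mu$ toward a point mass on $\sigma$ gives the inequality in (4). Its left side integrates to one against $\mu$, which gives the equality. ∎

By (4), a contract is almost never chosen if another is weakly better in all states and strictly better with positive probability. We drop the subscript on $\Psi$ from now on.

## Appendix B: Proofs for Section 4

**Proof of Proposition 1.** Applying (4) to the outside option gives $q\int\Psi(T,s)^{-1}ds\le1$. By Lemma 2,

$$\mathbb E\,e^{x/\lambda}=\int\Psi(T,s)^{-1}ds\le 1/q=e^{\kappa/\lambda}.$$

Markov's inequality gives the tail bound. The loss equals $\lambda\int\log(1/\Psi(T,s))\,ds$, which is at most $\kappa$ by Jensen's inequality. Cognitive costs are nonnegative, so $\mathbb E\rho\le\mathbb Ex\le\kappa$.

If $h_\sigma<0$ everywhere, then $-x_\sigma\le h_\sigma<0$ and the outside option dominates $\sigma$. Almost every chosen contract therefore has $h_\sigma\ge0$ somewhere, and so $h_\sigma\ge-\gamma/2$ everywhere. By Lemma 1, almost surely $x-\gamma/2\le x_{\max}$ and

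$$\rho\le x-L(x-\gamma/2)=R(x-\gamma/2)+\gamma/2\le\bar R(x)+\gamma/2.\tag{5}$$

Since $\bar R$ is concave and nondecreasing, $\mathbb E\rho\le\bar R(\kappa)+\gamma/2$. ∎

**Proof of Proposition 2.** (a) Payoffs do not depend on $s$. Applying (4) to the exploitative contract gives $(1-q)/\Psi(C)\le e^{-\sqrt n/\lambda_1}$. If the zero-payoff options have positive $\mu$-mass, equality in (4) gives $q/\Psi(T)+(1-q)/\Psi(C)=1$, and hence

$$1-e^{-\sqrt n/\lambda_1}\le q/\Psi(T)\le1.\tag{6}$$

If $\kappa>x$, then $q/\Psi(T)\le e^{(x-\kappa)/\lambda}\to0$. Thus (6) eventually fails, and the consumer accepts with probability one. If $\kappa<x$, Proposition 1 implies that her acceptance probability vanishes. Then (6) eventually holds, and her loss $\kappa+\lambda\log(q/\Psi(T))$ converges to $\kappa$. Consumers who reject are assigned to $\sigma^S$, so the profit claim follows by dominated convergence.

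(b) With one variety, the state is $b$ alone and the preceding results hold with $\gamma=0$. Since $q$ is common, $\kappa$ determines $\lambda$. Let $H(\kappa)=-\lambda\log\Psi(T)$ be type $\kappa$'s loss, and define

$$r_\kappa(\sigma)=\frac{qe^{-x_\sigma/\lambda}}{\Psi(T)},\qquad i_\kappa(\sigma)=\frac{\log^+(r_\kappa(\sigma)/q)}{\log(1/q)}.$$

Both lie in $[0,1]$ by (4). Let $\hat x(\kappa)$ and $\hat\imath(\kappa)$ be the true expectations of $x_\sigma$ and $i_\kappa(\sigma)$. We show that these pairs form an approximately incentive-compatible selling mechanism.

For every $\sigma$,

$$H(\kappa)=x_\sigma+\kappa i_\kappa(\sigma)-\lambda\log^+(q/r_\kappa(\sigma)).$$

The true choice distribution is $(r_\kappa/q)\mu$, so $\mathbb E[q/r_\kappa]=1$. Since $\log^+\zeta\le\zeta$,

$$H(\kappa)\ge\hat x(\kappa)+\kappa\hat\imath(\kappa)-\lambda.\tag{7}$$

Next, take a contract $\sigma'$ at which (4) binds for type $\kappa'$. Denote its bait and depth by $h'$ and $x'$, and let $r'=r_{\kappa'}(\sigma')$. For any contract with bait $h$ and depth $x$, condition (4) for $\kappa'$ reads

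$$r'e^{-(x-x')/\lambda'}+(1-r')e^{(h-h')/\lambda'}\le1.$$

Using $e^\zeta\ge1+\zeta$ and Lemma 1(b), we obtain

$$h-h'\le r'[(h+x)-(h'+x')]\le r'x_{\max}.$$

For type $\kappa$, it follows that $\Psi(C)\le e^{(h'+r'x_{\max})/\lambda}$. Her condition (4) at $\sigma'$ then gives

$$qe^{(H(\kappa)-x')/\lambda}\le1-(1-q)e^{-r'x_{\max}/\lambda}\le q+r'x_{\max}/\lambda.$$

Therefore $H(\kappa)\le x'+\kappa i_{\kappa'}(\sigma')+\lambda\log(1+x_{\max}/\lambda)$. Average this over the true choices of $\kappa'$, and combine it with (7) and $H(\kappa)\le\kappa$. The result is

$$\hat x(\kappa)+\kappa\hat\imath(\kappa)\le x+\kappa i+\eta_n\qquad\text{for all }(x,i)\in O.\tag{8}$$

Here $O$ is the compact closure of $\{(\hat x(\kappa'),\hat\imath(\kappa'))\}_{\kappa'}\cup\{(0,1)\}$, and

$$\eta_n=(\Lambda/n)\big[1+\log(1+nx_{\max}/\Lambda)\big]\to0.$$

We now use a standard price-discount argument, as in Madarász and Prat (2017). Fix $\beta\in(0,1)$. Offer a buyer with value $\kappa\sim F$ an object with probability $1-i$ at price $(1-\beta)x$, for each $(x,i)\in O$. Her optimal choice satisfies

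$$(1-\beta)x+\kappa i\le(1-\beta)\hat x(\kappa)+\kappa\hat\imath(\kappa).$$

Adding (8) gives $x\ge\hat x(\kappa)-\eta_n/\beta$. No incentive-compatible and individually rational mechanism for one buyer earns more than the best posted price, which here earns $M$ (Myerson 1981; Riley and Zeckhauser 1983). Hence

$$\int\hat x\,dF\le M/(1-\beta)+\eta_n/\beta.$$

Taking $\beta=\sqrt{\eta_n}$ proves the bound on average depth.

By (5) and Jensen's inequality, excess profit is at most $\bar R(M)+o(1)$. If $R$ is linear on $[0,\kappa^m]$, its slope there is positive, so $M\le\kappa^m\le\bar x$. Then $\bar R(M)=[1-F(\kappa^m)]R(\kappa^m)\le\Pi^{DR}$. Part (a) supplies the matching lower bound. ∎

**Proof of Theorem 1.** Let $\theta=1-\varepsilon$. For $\lambda>0$, $x\ge0$, and $k>0$, define

$$B_x(\lambda)=\delta+2\lambda\log(\lambda/\bar\lambda)-2\lambda+\theta\lambda\log\big(1-\theta e^{-x/\lambda}\big),$$

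$$J_k(\lambda)=\lambda\log\int e^{-kd(s,t)/\lambda}\,ds=\lambda G(k/\lambda),\qquad G(\zeta)=\log\frac{2(1-e^{-\zeta/2})}{\zeta}.$$

Note that $J_k\le0$. The function $2\lambda\log(\lambda/\bar\lambda)-2\lambda$ decreases on $(0,\bar\lambda]$, and (3) implies $\delta\ge15\bar\lambda/\varepsilon$. Therefore

$$B_x(\lambda)\ge\delta-2\bar\lambda-\bar\lambda\log(1/\varepsilon)>\delta/2\qquad\text{for }\lambda\le\bar\lambda.\tag{9}$$

*Step 1: $B_x-J_k$ is strictly convex for all $x$ and $k$.* Put $w=\theta e^{-x/\lambda}$. Differentiation gives

$$\lambda B_x''(\lambda)=2-\theta\,(x/\lambda)^2\frac{w}{(1-w)^2}.$$

For $x>0$,

$$\frac{w}{(1-w)^2}\le\frac{1}{4\sinh^2(x/(2\lambda))}<(\lambda/x)^2.$$

Thus $\lambda B_x''>1$ for every $x\ge0$. Next,

$$G''(\zeta)=\frac1{\zeta^2}-\frac1{16\sinh^2(\zeta/4)}\in\Big(0,\frac1{\zeta^2}\Big),$$

so $\lambda J_k''(\lambda)=(k/\lambda)^2G''(k/\lambda)<1$.

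*Step 2: The menu.* Fix $x\ge0$ and $\ell\in[\underline\lambda,\bar\lambda]$. With $w=\theta e^{-x/\ell}$,

$$B_x'(\ell)=2\log(\ell/\bar\lambda)+\theta\log(1-w)-\theta\,\frac{x}{\ell}\,\frac{w}{1-w}.$$

Since $1-w\ge\varepsilon$ and $\zeta/(e^\zeta-1)\le1$,

$$2\log(\ell/\bar\lambda)+\log\varepsilon-1\le B_x'(\ell)<0.\tag{10}$$

Also $J_k'(\ell)=\Gamma(k/\ell)$, where

$$\Gamma(\zeta)=G(\zeta)-\zeta G'(\zeta)=1+\log\frac2\zeta+\log(1-e^{-\zeta/2})-\frac{\zeta/2}{e^{\zeta/2}-1}.$$

We have $\Gamma'=-\zeta G''<0$, $\Gamma(0+)=0$, and $\Gamma(\zeta)\le1+\log(2/\zeta)$. Hence a unique $k=k(x,\ell)>0$ solves $J_k'(\ell)=B_x'(\ell)$, and it is continuous in $(x,\ell)$. The upper bound on $\Gamma$, together with (10) and (3), gives

$$k\le\frac{2e^2\bar\lambda^2}{\varepsilon\ell}\le\delta\le\gamma.$$

Set $a=B_x(\ell)-J_k(\ell)$. The strictly convex function $B_x-J_k-a$ has value and slope zero at $\ell$. Thus

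$$a+J_k(\lambda)\le B_x(\lambda)\quad\text{for all }\lambda>0,\text{ with equality only at }\lambda=\ell.\tag{11}$$

That function is strictly decreasing on $(0,\ell)$ and tends to $\delta-a$ as $\lambda\to0$, so $a<\delta$. By (9), $a>\delta/2\ge k/2$. Consequently,

$$h(s)=a-k\,d(s,t)$$

is $\gamma$-Lipschitz and takes values in $(0,\delta)$.

For each $x\in[0,\bar x-\delta]$, $\ell\in[\underline\lambda,\bar\lambda]$, and variety $t$, let $\sigma(x,\ell,t)$ be the contract of Lemma 1(c) with this bait. The menu consists of these contracts and the outside option. Contract $\sigma(x,\ell,t)$ has excess profit

$$x-L(x+\delta)=R(x+\delta)-\delta\ge-\delta.\tag{12}$$

The index set is compact and payoffs are continuous. By Lemma 2 and the measurable maximum theorem, every type has an optimal strategy, and these can be assigned measurably. Any contract with $x=0$ dominates the outside option. Together with (12), this proves the last sentence of the theorem.

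*Step 3: The consumer's response.* Fix a type with $\lambda\in[\underline\lambda,\bar\lambda]$. Define

$$X_\sigma=e^{-x_\sigma/\lambda},\qquad Y_\sigma=\int e^{h_\sigma(s)/\lambda}ds,\qquad\psi(X)=e^{\delta/\lambda-2}(\lambda/\bar\lambda)^2(1-\theta X)^\theta.$$

Then $\psi(e^{-x/\lambda})=e^{B_x(\lambda)/\lambda}$. By (11), $Y_\sigma\le\psi(X_\sigma)$, with equality exactly when $\ell=\lambda$. By (9), the inequality is strict for the outside option.

Take any $\mu$, and let $\bar X$ and $\bar Y$ be the $\mu$-averages of $X_\sigma$ and $Y_\sigma$. We have $\Psi(T,s)=\bar X$ and $\int\Psi(C,s)\,ds=\bar Y$. Jensen's inequality, applied to the logarithm and then to the strictly concave function $\psi$, gives

$$\mathbb E_q\log\Psi\le q\log\bar X+(1-q)\log\bar Y\le q\log\bar X+(1-q)\log\psi(\bar X).\tag{13}$$

The last expression is strictly concave in $\bar X\in(0,1/\theta)$. Its stationary point is $q/[\theta(q+(1-q)\theta)]$. Its unique maximizer on the feasible interval $[e^{-(\bar x-\delta)/\lambda},1]$ is therefore $e^{-x(\lambda,q)/\lambda}$, where $x(\lambda,q)$ is the projection onto $[0,\bar x-\delta]$ of

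$$\kappa+\lambda\log\theta+\lambda\log\big(q+(1-q)\theta\big).\tag{14}$$

Let $\mu$ put $x=x(\lambda,q)$ and $\ell=\lambda$, with $t$ uniform. Then $\Psi(C,\cdot)$ is constant and (13) holds with equality, so the maximum of its right side is attained. Every optimal $\mu$ must therefore have this value of $\bar X$ and satisfy (13) with equality. This requires $\ell=\lambda$ almost surely. By strict concavity of $\psi$, it also requires $x_\sigma=x(\lambda,q)$ almost surely.

*Step 4: Conclusion.* Expression (14) lies in $[\kappa+2\lambda\log\theta,\kappa]$, and $-2\log(1-\varepsilon)\le3\varepsilon$ for $\varepsilon\le1/2$. This proves (a).

All chosen contracts have the same depth, so Lemma 2 gives $P(\cdot\mid T,s)=\mu$. The consumer's choice is thus uninformative about $b$, and her cognitive cost in the true state is zero. This proves (b).

Finally, $3\varepsilon\lambda\le\delta$, so (a) gives $\min\{\kappa,\bar x\}\le x(\lambda,q)+\delta\le\bar x$. By (12), excess profit is at least $\bar R(\kappa)-\delta$. If $\kappa+\delta\le x_0$, then $L(x(\lambda,q)+\delta)=0$ and $\kappa\le\bar x-\delta$. Excess profit then equals $x(\lambda,q)\ge\kappa-3\varepsilon\lambda$. This proves (c). ∎

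**Proof of Theorem 2.** Proposition 1 bounds excess profit by $\Pi^F+\gamma_n/2$. For large $n$, apply Theorem 1 with

$$\bar\lambda=\Lambda/n,\qquad\varepsilon=1/2,\qquad\delta=\gamma_n,\qquad\underline\lambda=30\bar\lambda^2/\gamma_n.$$

It covers all consumers with $\lambda_1\ge30\Lambda^2/(n\gamma_n)$, and their mass tends to one. The others yield at least $-\gamma_n$ and have losses in $[0,\bar\kappa]$. Excess profit thus converges to $\Pi^F$, and average loss converges to $\int\min\{\kappa,\bar x\}\,dF$.

For every $x\ge0$, we have $R(x)\mathbf 1\{x\le\kappa\}\le\bar R(\kappa)$. The inequality is strict for $\kappa\in(0,\bar x)$ other than $x$. Hence $\Pi^{DR}<\Pi^F$.

Now take any asymptotically optimal sequence, and put $\xi=x-\gamma_n/2\le x_{\max}$. The tail bound in Proposition 1 gives $\mathbb E(\xi-\kappa)^+\to0$. Since $\bar R$ is nondecreasing and 1-Lipschitz, $\mathbb E(R(\xi)-\bar R(\kappa))^+\to0$. By (5) and asymptotic optimality, $\liminf\mathbb E[R(\xi)-\bar R(\kappa)]\ge0$. Therefore

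$$\mathbb E\,|R(\xi)-\bar R(\kappa)|\to0.$$

Because $R(\xi)=\xi$ for $\xi<0$ and $\bar R(\kappa)\ge0$, it follows that $\mathbb E(-\xi)^+\to0$. The pairs $(\xi,\kappa)$ are thus uniformly integrable. Every weak limit of their distributions is concentrated where $\xi\le\kappa$ and $R(\xi)=\bar R(\kappa)$. By Lemma 1(a), these conditions force $\xi=\min\{\kappa,\bar x\}$. This proves convergence in mean.

The claim about reach follows from $F(0)=0$. The lower bound on average loss follows because cognitive costs are nonnegative. ∎

## Appendix C: Proofs for Section 5

**Proof of Proposition 3.** Under the policy, the payoff in the tempted state is $-\tilde x$, where $\tilde x=(1-\tau)x$. A signed contract earns excess profit $(1-\tau)\rho$. The proof of Proposition 1 now gives its tail and mean bounds for $\tilde x$. Inequality (5) continues to hold, since a contract with everywhere negative bait remains dominated. Excess profit is therefore at most

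$$(1-\tau)\int\bar R\big(\kappa/(1-\tau)\big)\,dF+\gamma_n/2.$$

Construct the baits of Theorem 1 for $\tilde x\in[0,(1-\tau)(\bar x-\delta)]$, and attach depth $\tilde x/(1-\tau)$ to each using Lemma 1(c). By Step 3 of that proof, a covered consumer selects the projection of (14) onto this interval, and that projection is her loss. With the parameters used for Theorem 2, it converges to $\min\{\kappa,(1-\tau)\bar x\}$. The profit bound is thus attained in the limit.

Finally, repeat the convergence argument of Theorem 2 with $\kappa/(1-\tau)$ in place of $\kappa$. It shows that $\tilde x\to\min\{\kappa,(1-\tau)\bar x\}$ in mean along every asymptotically optimal sequence. No such sequence has a lower limiting loss. ∎

**Proof of Proposition 4.** The commitment at cost gives $W^*$ in every state. Applying (4) to it yields $qe^{W^*/\lambda}\int\Psi(T,s)^{-1}ds\le1$. By Jensen's inequality, the loss is at most $\kappa-W^*$.

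The outside option is dominated if $W^*>0$, and it gives $W^*$ if $W^*=0$. Almost every chosen option therefore gives a tempted consumer at least $W^*-x^C$. Hence $\lambda\log\Psi(T,s)\ge W^*-x^C$, and the loss is at most $x^C-W^*$. By the proof of Lemma 1(a), $x^C=L(\bar x)=\bar x-R(\bar x)<\bar x$. ∎

**Proof of Proposition 5.** (a) Let $\eta_n=n^{-1/2}$. For each of the $m$ contracts $\sigma_j$, let $x_j(s)$ be the projection of $x_{\sigma_j}(s)-\eta_n$ onto $[0,\bar x]$. By Proposition 1, the chosen depth is at most $\kappa+\eta_n$ except on an event of probability at most $e^{-\sqrt n/\Lambda}$.

Outside that event, a consumer who selects $\sigma_j$ has $x_j(s)\le\kappa$. By (5), she yields at most $R(x_j(s))+\eta_n+\gamma_n/2$. On that event, she yields at most $R(\bar x)+\gamma_n/2$. The two remaining options yield at most zero. Since $s$ is independent of the type,

$$\mathbb E\rho\le\iint\max_j\big\{R(x_j(s))\mathbf 1\{x_j(s)\le\kappa\}\big\}\,dF(\kappa)\,ds+o(1)\le\Pi_m+o(1).\tag{15}$$

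Bounding the maximum by the sum gives $\Pi_m\le m\Pi^{DR}$. Since $F$ is continuous, the objective defining $\Pi_m$ is continuous and has a maximizer. There, the integrand is at most $\bar R(\kappa)$, and it is strictly lower for all but finitely many $\kappa\in(0,\bar x)$. Thus $\Pi_m<\Pi^F$.

(b) Part (a) and Proposition 2(a) give the limiting profit. Along an asymptotically optimal sequence, (15) implies

$$\int[1-F(x_1(s))]\,R(x_1(s))\,ds\to\Pi^{DR}.$$

Uniqueness of $x^*$ gives $x_1\to x^*$ in measure. Since $0<x^*<\bar x$, the depth $x_{\sigma_1}$ also converges to $x^*$ in measure.

For large $n$, excess profit is positive, so $\sigma_1$ is chosen with positive probability. By the proof of Proposition 1, its depth is then at most $x_{\max}+\gamma_n/2$. Every consumer has $\Psi(T,s)\ge e^{-x_{\sigma_1}(s)^+/\lambda}$, so her loss is at most $\int x_{\sigma_1}(s)^+ds$, which converges to $x^*$. Her loss is also at most $\kappa$.

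By Theorem 2, the reduction in the limit loss is at least

$$\int\big(\min\{\kappa,\bar x\}-\min\{\kappa,x^*\}\big)\,dF=\int_{x^*}^{\bar x}[1-F(\kappa)]\,d\kappa.$$

This is positive because $\Pi^{DR}>0$ implies $F(x^*)<1$. ∎
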